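\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\h}{\hbar}
\newcommand{\E}{\mathrm{e}}
\newcommand{\tr}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\FE}{\mathcal{F}_{\mathrm{E}}}
\newcommand{\FM}{\mathcal{F}_{\mathrm{M}}}
\newcommand{\Uhsu}{\mathcal{U}_\h(\mathrm{su}_2)}
\newcommand{\Uhso}{\mathcal{U}_\h(\mathrm{so}_4)}
\newcommand{\Uhsl}{\mathcal{U}_\h(\mathrm{sl}_2(\mathbb{C}))}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}

\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}

\begin{document}

\begin{center}
{\Large\bf Covariant Star Products on Quantum Spaces\\[0.3em]
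from Coassociativity}

\vspace{1.5em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The quantum plane, quantum Euclidean 4-space, and quantum Minkowski
space are star product algebras defined by Drinfeld twists. Blohmann
proved this by computing their multiplication maps in terms of
$q$-Clebsch-Gordan coefficients. We give a proof in which no
multiplication map is computed. The twist whose logarithm has no
invariant part is inverted by transposition. This makes its star
product on $2\times2$ matrices dual to the deformed coproduct, hence
associative. The plane follows by restriction to a row, Minkowski space
from the axioms of the $\R$-matrix, and associativity alone forces the
commutation relations. The real structures are recovered as well.
Uniqueness up to a central 2-coboundary is given a precise form and
proved.
\end{abstract}

\section{Introduction}

A noncommutative space can be presented by generators and relations, or
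by a star product on ordinary functions \cite{Bayen}. Quantum spaces
\cite{Manin,FRT,CSSW} come in the first form. A candidate for the
second form is supplied by their symmetry: the deformed and undeformed
coproducts are conjugate by a Drinfeld twist \cite{Drinfeld}, and the
inverse twist followed by the commutative multiplication is a covariant
product \cite{GMS}. There are many twists, however, and this product
need not be associative.

Blohmann showed that one twist of $\Uhsu$ gives rise to the products of
the quantum plane, quantum Euclidean 4-space, and quantum Minkowski
space \cite{Blohmann} (see also \cite{Blohmann2}). He determines the
matrix elements of all twists, normalizes one of them, constructs
reduced bases of the quantum spaces, and compares the multiplication
maps in these bases with the matrix elements. Our purpose is to replace
this comparison by a single identity. Polynomials on $2\times2$
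matrices pair with the enveloping algebra of $\mathrm{sl}_2$, and if
the transpose of the twist $\F$ is its inverse, then the star product
of $\F_{13}\F_{24}$ satisfies
\[
  \pair{u}{x\star y}=\pair{\F\Delta(u)\F^{-1}}{x\otimes y}\,.
\]
It is therefore associative because the deformed coproduct is
coassociative. All three realizations follow from this.

The duality behind the identity is well known for functions on a group
\cite{Takhtajan,BFGP,DoninShnider}. Beggs and Majid write it as a twist
of a doubled symmetry algebra \cite{BeggsMajid}, and Donin and Mudrov
treat equivariant quantizations of groups and matrix spaces and their
twists by the $\R$-matrix \cite{DoninMudrov}. These are the works
closest to ours. Star products for quantum matrices were also obtained
from tensor representations \cite{Giaquinto} and from Peter-Weyl bases
\cite{GGT}. Twists compatible with involutions appear in
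\cite{DoninShnider,Engeldinger}, and the view of the quantum plane as a
row of a quantum matrix is found in \cite{Manin}. What we add is the
observation that, with a suitably normalized twist, this duality yields
all three realizations directly.

In Sec.~\ref{sec:Spaces} we define the quantum spaces, reduce their
realization to associativity (Prop.~\ref{th:Assoc}), and state the
theorem. In Sec.~\ref{sec:Products} we construct the twist
(Prop.~\ref{th:Twist}) and prove associativity for Euclidean space
(Prop.~\ref{th:Euclid}), the plane (Prop.~\ref{th:Plane}), and
Minkowski space (Prop.~\ref{th:Mink}). We then turn to real structures
and uniqueness. The uniqueness claim of \cite{Blohmann} needs care. We
prove it for the twist common to the three spaces, and for the star
product of each single space. For the twists of a single space it is
false if read literally, as an example in the appendix shows.

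Throughout, $\g=\mathrm{sl}_2$ with $[H,E]=2E$, $[H,F]=-2F$, $[E,F]=H$.
Its enveloping algebra is $U$, with Hopf structure $\Delta$,
$\varepsilon$, $S$, and its spin-$j$ module is $D^j$. We put $q=\E^\h$
and write $\tau$ for the flip. Tensor products are $\h$-adically
completed and ideals are closed. Square roots and logarithms of
elements $1+\Ocal(\h)$ are defined by power series. A
$\mathbb{C}[[\h]]$-linear map from a complete separated module to a
module $A[[\h]]$ is bijective if it is so modulo $\h$: preimages are
found order by order, and an element of the kernel is divisible by
every power of $\h$. We use the classical representation theory of
$\g$, including Whitehead's first lemma, by which every 1-cocycle of
$\g$ with values in a finite dimensional module is a coboundary.

\section{Quantum Spaces and Their Twists}
\label{sec:Spaces}

\subsection{The Quantum Algebras}

The Hopf $*$-algebra $\Uhsu$ is generated by $H$ and $X_\pm$ with
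\begin{equation}
\label{eq:Uh}
\begin{gathered}
  {[H,X_\pm]}=\pm2X_\pm\,,\qquad
  [X_+,X_-]=\frac{\sinh\h H}{\sinh\h}\,,\\
  \Delta_\h(H)=H\otimes1+1\otimes H\,,\qquad
  \Delta_\h(X_\pm)=X_\pm\otimes q^{H/2}+q^{-H/2}\otimes X_\pm\,.
\end{gathered}
\end{equation}
The counit vanishes on the generators, $S_\h(H)=-H$,
$S_\h(X_\pm)=-q^{\pm1}X_\pm$, $H^*=H$, and $X_\pm^*=X_\mp$. The ladder
operators of \cite{Blohmann} are $q^{H/2}X_+$ and $X_-q^{-H/2}$.

We identify this algebra with $U[[\h]]$ by the map of Curtright and
Zachos \cite{CZ,DNS}, which we recall. Let $N_\pm:=(H\pm1)^2/4$. The
Casimir element $C:=FE+N_+=EF+N_-$ acts on $D^j$ as $(j+\frac12)^2$.
The series $p(s):=\sinh^2(\h\sqrt s)/\sinh^2\h=s+\Ocal(\h)$ lies in
$\mathbb{R}[s][[\h]]$, so we may define
\begin{equation}
\label{eq:CZ}
\begin{gathered}
  \phi_\pm:=\Bigl(\frac{p(C)-p(N_\pm)}{C-N_\pm}\Bigr)^{1/2},\\
  X_+:=E\phi_+=\phi_-E\,,\qquad X_-:=\phi_+F=F\phi_-\,.
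\end{gathered}
\end{equation}
Then $X_\mp X_\pm=p(C)-p(N_\pm)$, whence
$[X_+,X_-]=p(N_+)-p(N_-)=\sinh\h H/\sinh\h$. The resulting homomorphism
$\Uhsu\to U[[\h]]$ is the identity modulo $\h$ and therefore bijective.
It carries the counit to $\varepsilon$ and the involution to $E^*=F$,
$H^*=H$.

Let the \emph{transposition} $t$ be the linear antiautomorphism of $U$
which fixes $H$ and exchanges $E$ and $F$. By Eq.~\eqref{eq:CZ},
$X_\pm^t=X_\mp$ and $S(X_\pm)=-X_\pm$. Checking on the generators in
Eq.~\eqref{eq:Uh}, we find
\begin{equation}
\label{eq:Sym}
  \Theta\circ\Delta_\h=\Delta_\h\circ\theta\,,\qquad
  \Theta\circ\Delta=\Delta\circ\theta
\end{equation}
for each of the pairs $(\theta,\Theta)=(t,\,t\otimes t)$,
$(*,\,*\otimes*)$, $(S,\,\tau\circ(S\otimes S))$.

The algebra $\Uhso$ is the tensor product Hopf $*$-algebra
$\Uhsu\otimes\Uhsu$. The quantum Lorentz algebra $\Uhsl$ is the same
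algebra with the coproduct conjugated by $\R_{23}^{-1}$ \cite{RS,Majid}.
Here $\R=1+\Ocal(\h)$ is the universal $\R$-matrix of $\Uhsu$. We need
only the following standard properties \cite{Majid}: $\R$ commutes with
$\Delta(H)$, the counit applied to either leg gives $1$, and
\begin{gather}
\label{eq:R1}
  (\Delta_\h\otimes\id)(\R)=\R_{13}\R_{23}\,,\qquad
  (\id\otimes\Delta_\h)(\R)=\R_{13}\R_{12}\,,\\
\label{eq:R2}
  (S_\h\otimes S_\h)(\R)=\R\,,\qquad \R^{*\otimes*}=\R_{21}\,.
\end{gather}

\subsection{Realization by Star Products}

Let $\Hcal$ be one of the three quantum algebras, $\Delta_\Hcal$ its
coproduct, and $\Delta$ the undeformed one. Let $V=D^{1/2}$ for $\Uhsu$
and $V=D^{1/2}\otimes D^{1/2}$ for the other two. The undeformed space
is the polynomial algebra $\X:=\mathrm{Sym}(V)[[\h]]$ with
multiplication $\mu$. Its relations are the antisymmetric tensors
$\Lambda\subset(V\otimes V)[[\h]]$. They form the isotypic component of
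spin $0$ in the first case, and the sum of those of spins $(1,0)$ and
$(0,1)$ in the others. Let $\Lambda_\h$ consist of the components of
the same spins for the action through $\Delta_\Hcal$.

\begin{Definition}
The quantum space $\X_\h$ is the $\h$-adic tensor algebra of $V$ divided
by the ideal generated by $\Lambda_\h$. For $\Hcal=\Uhsu$, $\Uhso$,
$\Uhsl$ this $\Hcal$-module algebra is called the quantum plane, quantum
Euclidean 4-space, and quantum Minkowski space, respectively.
\end{Definition}

These are the algebras of \cite{Blohmann}. The first has the relation
$x_-x_+=qx_+x_-$, and the second is the algebra of $2\times2$ quantum
matrices. We will not need the relations in explicit form.

\begin{Definition}
A twist of $\Hcal$ is an element $\G=1+\Ocal(\h)$ of $\Hcal\otimes\Hcal$
with $\Delta_\Hcal(g)=\G\Delta(g)\G^{-1}$ for all $g$, which is counital,
$(\varepsilon\otimes\id)(\G)=1=(\id\otimes\varepsilon)(\G)$. Its star
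product on $\X$ is
\[
  x\star y:=\mu\bigl(\G^{-1}\tr[x\otimes y]\bigr)\,.
\]
The twist realizes $\X_\h$ if there is an isomorphism of $\Hcal$-module
algebras $\X_\h\to(\X,\star)$ which is the identity on $V$.
\end{Definition}

Every such star product is graded, has the unit $1$, and is covariant
under $\Hcal$, because $\Delta(g)\G^{-1}=\G^{-1}\Delta_\Hcal(g)$.

\begin{Proposition}
\label{th:Assoc}
A twist whose star product is associative realizes $\X_\h$.
\end{Proposition}

\begin{proof}
The twist intertwines the two actions on $(V\otimes V)[[\h]]$, so
$\Lambda_\h=\G\tr\Lambda$. Thus $\mu\circ\G^{-1}$ annihilates
$\Lambda_\h$, and the identity of $V$ extends to a homomorphism of
module algebras $\psi:\X_\h\to(\X,\star)$. Modulo $\h$ it is the
identity of $\mathrm{Sym}(V)$, so it is bijective.
\end{proof}

We can now state the result of \cite{Blohmann}, with the uniqueness
assertion made precise in (iii) and (iv).

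\begin{Theorem}
\label{th:Main}
There is a twist $\F$ of $\Uhsu$ with the following properties.
\begin{itemize}
\item[\textup{(i)}] The twists $\F$, $\FE:=\F_{13}\F_{24}$, and
  $\FM:=\R_{23}^{-1}\F_{13}\F_{24}$ realize the quantum plane, quantum
  Euclidean 4-space, and quantum Minkowski space.
\item[\textup{(ii)}] If $*$ is a covariant real structure of $(\X,\mu)$,
  then $x^{*_\h}:=\sigma^{-1}\tr x^*$ is one of $(\X,\star)$. Here
  $\sigma=q^{H/2}$ for the plane and $\sigma=q^{H/2}\otimes q^{H/2}$
  for the 4-spaces.
\item[\textup{(iii)}] If any twist realizes one of the three spaces, its
  star product is $x\star'y=\varphi(\varphi^{-1}x\star\varphi^{-1}y)$,
  where $\varphi$ acts on each isotypic component of $\X$ by a scalar
  $1+\Ocal(\h)$.
\item[\textup{(iv)}] A twist $\F'$ of $\Uhsu$ has property \textup{(i)}
  if and only if $\F'=\F\,(z\otimes z)\Delta(z^{-1})$ for a central
  element $z=1+\Ocal(\h)$ of $U[[\h]]$.
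\end{itemize}
\end{Theorem}

That $\FE$ and $\FM$ are twists of $\Uhso$ and $\Uhsl$ is immediate from
the definition of these algebras.

\section{Constructing the Star Products}
\label{sec:Products}

\subsection{The Twist of $\Uhsu$}

Under the commutator with $\Delta(\g)$, the algebra $W:=U\otimes U$ is a
sum of finite dimensional modules. Hence it is the direct sum of its
invariants and of $W':=[\Delta(\g),W]$. We run Drinfeld's order by order
construction of a twist \cite{Drinfeld} inside $W'$, where it leaves no
choices.

\begin{Proposition}
\label{th:Twist}
There is a unique $f\in\h W'[[\h]]$ with
$\Delta_\h(g)=\E^{f}\Delta(g)\E^{-f}$ for all $g$. The element
$\F:=\E^f$ is a twist, and
\begin{equation}
\label{eq:Orth}
  \F^{t\otimes t}=\F^{*\otimes*}=(S\otimes S)(\F_{21})=\F^{-1}\,.
\end{equation}
\end{Proposition}

\begin{proof}
Let $n\geq1$, and suppose that $f=\h f_1+\ldots+\h^{n-1}f_{n-1}$
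satisfies
\[
  \Delta_\h(g)=\E^f\Delta(g)\E^{-f}+\h^n\delta(g)+\Ocal(\h^{n+1})\,,
  \qquad g\in\g\,.
\]
Both $\Delta_\h$ and $\E^f\Delta(\cdot)\E^{-f}$ preserve commutators, so
$\delta([g,g'])=[\Delta g,\delta g']-[\Delta g',\delta g]$. By
Whitehead's lemma $\delta(g)=[f_n,\Delta g]$ for some $f_n\in W$. It is
determined up to an invariant, so there is exactly one such $f_n$ in
$W'$. Adding $\h^nf_n$ to $f$ changes $\E^f\Delta(g)\E^{-f}$ by
$\h^n[f_n,\Delta g]+\Ocal(\h^{n+1})$. This proves existence and
uniqueness.

The three antiautomorphisms $\Theta$ of Eq.~\eqref{eq:Sym} preserve
$W'$. Applying them to the defining equation shows that $-\Theta(f)$ is
a solution, too. Hence $\Theta(f)=-f$, which gives Eq.~\eqref{eq:Orth}.
Applying $\varepsilon\otimes\id$ shows that
$(\varepsilon\otimes\id)(\F)$ is central, and so is its logarithm
$(\varepsilon\otimes\id)(f)$. The coefficients of the latter lie in
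$[\g,U]$, a complement of the center, so they vanish. The same holds for
$\id\otimes\varepsilon$.
\end{proof}

\subsection{Quantum Euclidean 4-Space}

Let $e_\pm$ be the weight basis of $D^{1/2}$ with $Ee_-=e_+$ and
$Fe_+=e_-$. In this basis $t$ is the transposition of matrices. We view
$e_i\otimes e_k\in V$ as the entry $M_{ik}$ of a matrix
$M=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$, with
$d=M_{++}$. The action of $\g\oplus\g$ on $\X$ is then the derivative of
the action $x(M)\mapsto x(A^tMB)$ of $(A,B)\in SL_2\times SL_2$.
Evaluation at the unit matrix defines a pairing
\[
  \pair{u}{x}:=\bigl((1\otimes u)\tr x\bigr)(\mathbf{1})\,,
  \qquad u\in U[[\h]]\,,\quad x\in\X\,,
\]
which we extend factorwise to tensor powers. It satisfies
\begin{equation}
\label{eq:Pair}
  \pair{u}{xy}=\pair{\Delta(u)}{x\otimes y}\,,\qquad
  \pair{u}{(g\otimes g')\tr x}=\pair{g^t\,u\,g'}{x}\,.
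\end{equation}
The first equation is the Leibniz rule. The second holds because the two
copies of $\g$ commute and, for $g\in\g$, the vector fields $g\otimes1$
and $1\otimes g^t$ agree at $\mathbf{1}$.

The pairing separates homogeneous polynomials of a given degree. Indeed,
if such a polynomial pairs to zero with $U$, its Taylor series on
$SL_2(\mathbb{C})$ vanishes at $\mathbf{1}$. So it vanishes on
$SL_2(\mathbb{C})$, by homogeneity on $GL_2(\mathbb{C})$, and hence
everywhere.

\begin{Proposition}
\label{th:Euclid}
The twist $\FE$ realizes quantum Euclidean 4-space.
\end{Proposition}

\begin{proof}
By Eqs.~\eqref{eq:Pair} and \eqref{eq:Orth},
\begin{equation}
\label{eq:Key}
  \pair{u}{x\star y}
  =\pair{(\F^{-1})^{t\otimes t}\,\Delta(u)\,\F^{-1}}{x\otimes y}
  =\pair{\Delta_\h(u)}{x\otimes y}\,.
\end{equation}
Since $\Delta_\h$ is coassociative, $(x\star y)\star w$ and
$x\star(y\star w)$ have the same pairing with every $u$. For homogeneous
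$x,y,w$ they have the same degree, so they are equal. Now apply
Prop.~\ref{th:Assoc}.
\end{proof}

\subsection{The Quantum Plane}

The undeformed plane is the algebra $\mathbb{C}[c,d][[\h]]$ generated by
the lower row of $M$, with $x_-=c$, $x_+=d$, and the action of the
second copy of $U$.

\begin{Proposition}
\label{th:Plane}
The twist $\F$ realizes the quantum plane.
\end{Proposition}

\begin{proof}
Let $x,y\in\mathbb{C}[c,d]$ be homogeneous of degrees $k,l$. For the
first copy of $U$ they are highest weight vectors of spins $k/2$ and
$l/2$. Since $\F$ commutes with $\Delta(H)=\Delta_\h(H)$, it acts on the
highest weight line of $D^{k/2}\otimes D^{l/2}$ by a scalar
$\lambda=1+\Ocal(\h)$. So $\F_{13}$ multiplies $x\otimes y$ by
$\lambda$. The powers of $d$ are highest weight vectors for both copies,
so in Euclidean space $d^k\star d^l=\lambda^{-2}d^{k+l}$. Setting $u=1$
in Eq.~\eqref{eq:Key} gives $\lambda^2=1$, that is, $\lambda=1$.

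The star product of $\F$ on $\mathbb{C}[c,d][[\h]]$ is therefore the
restriction of that of $\F_{13}\F_{24}$. Hence it is associative, and
Prop.~\ref{th:Assoc} applies.
\end{proof}

\subsection{Quantum Minkowski Space}

The passage to Minkowski space is the usual one
\cite{Majid,DoninMudrov,Blohmann}.

\begin{Proposition}
\label{th:Mink}
The twist $\FM$ realizes quantum Minkowski space.
\end{Proposition}

\begin{proof}
The star product of $\FM$ is the Euclidean one preceded by $\R_{23}$.
Number the legs acting on $x\otimes y\otimes w$ from $1$ to $6$. By
covariance of the Euclidean product and Eq.~\eqref{eq:R1}, the two
bracketings of a triple product are the Euclidean triple product
preceded by
\[
  (\R_{25}\R_{45})\,\R_{23}\qquad\text{and}\qquad
  (\R_{25}\R_{23})\,\R_{45}\,.
\]
These elements are equal, so Prop.~\ref{th:Assoc} applies.
\end{proof}

This completes the proof of Theorem~\ref{th:Main}\,(i).

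\subsection{Real Structures}

A covariant real structure is a conjugate linear, antimultiplicative
involution with $(g\tr x)^*=\Gamma(g)\tr x^*$, where $\Gamma$ is the
antipode of the symmetry algebra followed by its involution. Put
$\gamma(g):=(Sg)^*$ on $U[[\h]]$. For the three undeformed algebras
$\Gamma$ is $\gamma$, $\gamma\otimes\gamma$, and
$\tau\circ(\gamma\otimes\gamma)$. We write $\Gamma_\h$ for the
corresponding map of $\Hcal$. The antipode and the involution of $\Uhsl$
send $g\otimes g'$ to
\[
  \R_{21}(S_\h g\otimes S_\h g')\R_{21}^{-1}\qquad\text{and}\qquad
  \R_{21}(g^{\prime*}\otimes g^*)\R_{21}^{-1}\,.
\]

\begin{proof}[Proof of Theorem~\ref{th:Main}\,\textup{(ii)}]
On the generators we see that $S_\h(g)=q^{H/2}S(g)q^{-H/2}$. Hence
$\Gamma_\h(g)=\sigma^{-1}\Gamma(g)\sigma$ in all three cases. For $\Uhsl$
the two conjugations by $\R_{21}$ cancel, because the antiautomorphism
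$\tau\circ(*\otimes*)$ fixes $\R_{21}$. This shows that $*_\h$ is
covariant. It is an involution because $\Gamma(\sigma)=\sigma^{-1}$.

Eq.~\eqref{eq:Orth} gives $(\gamma\otimes\gamma)(\F)=\F_{21}$. As $\R$
commutes with $\Delta(H)$, Eq.~\eqref{eq:R2} gives
$(\gamma\otimes\gamma)(\R)=\R_{21}$. Consequently $\Gamma\otimes\Gamma$
acts on each of $\F$, $\FE$, $\FM$ as the flip of $\Hcal\otimes\Hcal$.
In the last case both operations yield $\R_{41}^{-1}\F_{31}\F_{42}$.
It follows that $(x\star y)^*=y^*\star x^*$. Finally,
$\Delta_\Hcal(\sigma)=\sigma\otimes\sigma$, so $\sigma^{-1}$ acts as an
automorphism of $\star$, and $*_\h$ is antimultiplicative.
\end{proof}

\subsection{Uniqueness}

Here we use two more classical facts. The modules $D^j$ separate the
elements of $U$, and their tensor products those of $U\otimes U$.
Moreover,
\[
  \mathbb{C}[a,b,c,d]=\bigoplus_{j,k}{\det}^k\,\X_j\,,
\]
where $\X_j$ is the span of the matrix coefficients of
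$\mathrm{Sym}^{2j}(M)$, which has degree $2j$ and spin $(j,j)$. On
$SL_2$ the products $\X_{j_1}\X_{j_2}$ span the matrix coefficients of
$D^{j_1}\otimes D^{j_2}$. So $\mu$ is nonzero on every summand of
$\X_{j_1}\otimes\X_{j_2}$ of spin $(j,j)$.

\begin{proof}[Proof of Theorem~\ref{th:Main}\,\textup{(iii)} and \textup{(iv)}]
(iii) Two realizations give a graded equivariant isomorphism
$\varphi=\id+\Ocal(\h)$ from $(\X,\star)$ to $(\X,\star')$. Each degree
of $\X$ is multiplicity free, so $\varphi$ is a scalar on each
irreducible summand. This settles the plane. For the 4-spaces we rescale
the generators by a factor $1+\Ocal(\h)$, which is an automorphism of
$\star$, so that $\varphi(\det)=\det$. Twists are counital and $\det$ is
invariant, so both star products of $\det$ with $x$ are the ordinary
product. Thus $\varphi$ commutes with multiplication by $\det$, and its
eigenvalue $\beta_j$ on ${\det}^k\X_j$ does not depend on $k$.

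(iv) Let $\F'=\F\T$ have property (i). Then $\T$ commutes with
$\Delta(U)$, so it acts on $D^j\subset D^{j_1}\otimes D^{j_2}$ by a
scalar $\eta(j_1,j_2,j)=1+\Ocal(\h)$. For Euclidean space, (iii) reads
$\varphi\circ\mu=\mu\circ\T_{13}^{-1}\T_{24}^{-1}\circ
(\varphi\otimes\varphi)$ after cancelling $\FE^{-1}$. On the spin
$(j,j)$ summand of $\X_{j_1}\otimes\X_{j_2}$ this gives
\begin{equation}
\label{eq:eta}
  \eta(j_1,j_2,j)^2=\beta_{j_1}\beta_{j_2}/\beta_j\,.
\end{equation}
As $\beta_0=1$, we have $\eta(j,j,0)=\beta_j$. Write
$\T=\T_{[1]}\otimes\T_{[2]}$, with summation understood, and put
$v:=\T_{[1]}S(\T_{[2]})\in U[[\h]]$. The invariant tensor
$\omega\in D^j\otimes D^j$ satisfies
$(1\otimes g)\omega=(Sg\otimes1)\omega$, so
$(v\otimes1)\omega=\T\omega=\beta_j\omega$. Since $\omega$ is
nondegenerate, $v$ acts on $D^j$ as $\beta_j$. Hence $z:=\sqrt v$ is
central, and Eq.~\eqref{eq:eta} says that
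$\T=(z\otimes z)\Delta(z^{-1})$.

Conversely, such a factor changes the three star products as in (iii),
with $\varphi$ the action of $z$ or $z\otimes z$. They remain
associative, and Prop.~\ref{th:Assoc} applies.
\end{proof}

\section{Conclusion}

The three realizations rest on one property of the twist, that its
transpose is its inverse. It comes from the uniqueness in Whitehead's
lemma (Prop.~\ref{th:Twist}), and it turns the coassociativity of
$\Delta_\h$ into the associativity of the star product
(Eq.~\eqref{eq:Key}). We needed no $q$-Clebsch-Gordan coefficients, no
basis of any quantum space, and no information on the coassociator.

Our twist is the standard twist of \cite{Blohmann}. In orthonormal
weight bases, Eq.~\eqref{eq:CZ} gives the representations used there,
and by Eq.~\eqref{eq:Orth} $\F$ acts on $D^{j_1}\otimes D^{j_2}$ as an
orthogonal matrix. Being an intertwiner, it maps the classical coupled
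basis of each spin to a multiple of the $q$-coupled one. The factor has
square $1$ and is $1+\Ocal(\h)$, so it is $1$. This is the defining
property of the standard twist.

The ordering prescription is also the same. The map $\psi$ of
Prop.~\ref{th:Assoc} sends $d^n$ to $d^n$, by the proof of
Prop.~\ref{th:Plane}. It sends the quantum determinant $ad-qbc$ to an
invariant of degree two, which is $\det$ by Eq.~\eqref{eq:Key} with
$u=1$. By equivariance, it sends the reduced bases generated by these
highest weight vectors and their products to their classical limits.
Among the twists of (iv), only $\F$ satisfies $x_+^{\star n}=x_+^n$ for
all $n$. For this condition makes the eigenvalue of $\log z$ on $D^j$
proportional to $j$, while in each order of $\h$ it is a polynomial in
$(j+\frac12)^2$, so that $z=1$.

Part (iii) is the uniqueness obtained in \cite{Blohmann} by rescaling
the irreducible summands. Part (iv) adds that, for the common twist, the
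scale factors come from an element of $U[[\h]]$ and determine the twist
itself. A related uniqueness theorem, for numerical $q$ and twists with
prescribed coassociator, is due to Neshveyev and Tuset \cite{NT}.

\appendix
\section{Appendix}

\textit{A single space does not determine its twist up to a central
2-coboundary.} Let
\[
  \T:=1+\h\prod\Bigl(\tfrac12\pm\sqrt{C\otimes1}\pm\sqrt{1\otimes C}
  \pm\sqrt{\Delta(C)}\Bigr)\,.
\]
The product runs over all eight choices of signs, so it is a polynomial
in the three commuting invariants under the roots. The eigenvalue
$\eta(j_1,j_2,j)$ of $\T$ is $1$ for $j=j_1+j_2$ and for $j=0$, but not
for $j_1=j_2=j=1$. In particular $\T$ is counital and $\T\neq1$.

On the plane, $\mu$ annihilates all summands with $j\neq j_1+j_2$. So
$\F\T$ is a twist with the same star product as $\F$. On the 4-spaces,
$\mu$ annihilates all summands of spin $(j,j')$ with $j\neq j'$. So
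multiplying $\FE$ or $\FM$ on the right by $\T_{13}\T_{24}^{-1}$ does
not change the star product either.

Suppose that $\T=(z\otimes z)\Delta(z^{-1})$ with $z$ central and
invertible. Then $\eta(j,j,0)=1$ for all $j$ forces $\varepsilon(z)=1$
and $z^2=1$. As $U[[\h]]$ has no zero divisors, $z=1$, contradicting
$\T\neq1$. Applying $\varepsilon$ to legs 2 and 4 shows that
$\T_{13}\T_{24}^{-1}$ is not a central 2-coboundary either. \qed

\end{document}
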